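\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\un}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathbb F}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vect}{Vec}

\begin{document}
\title[The prime graph of a weakly group-theoretical category]{The prime graph of a weakly group-theoretical fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

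\begin{abstract}
Let $\C$ be an integral weakly group-theoretical fusion category, not assumed to be braided. We prove that the prime graph of the Frobenius-Perron dimensions of its simple objects has at most three connected components, and at most two if $\C$ is solvable. We determine the categories with three components. We also show that, once a single clique is deleted, the graph contains the character degree graph of a finite group as a spanning subgraph. We deduce that among any four vertices two are adjacent. In contrast, P\'alfy's three prime theorem for solvable groups does not extend: we construct a solvable integral fusion category with three pairwise non-adjacent primes.
\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed and of characteristic zero.

The prime graph $\Delta(G)$ of a finite group $G$ has as vertices the primes that divide an irreducible character degree. Two primes are adjacent when their product divides one such degree. This graph has at most three connected components \cite{MSW}, and the groups with exactly three are known \cite{LW}. Among any four vertices two are adjacent, by a theorem of Moret\'o and Tiep \cite{MT}. If $G$ is solvable, there are at most two components \cite{Manz}, and P\'alfy proved that among any \emph{three} vertices two are adjacent \cite{Palfy}. In fact the vertex set is then a union of two cliques \cite{ACDKP}.

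\medbreak Natale and Pacheco Rodr\'\i guez \cite{NP} attached a graph $\Delta(\C)$ to every integral fusion category $\C$, using the Frobenius-Perron dimensions of simple objects in place of character degrees. We write $\rho(\C)$ for its vertex set. They obtained the bound of three components for equivariantizations by nonabelian groups, for equivariantizations of pointed categories, and for braided categories that are non-degenerate or group-theoretical. Burciu \cite{Bu} has recently lowered the bound to two for all non-degenerate categories, through a theorem on conjugacy classes of braided categories. Each of these results needs a braiding or a special presentation as an equivariantization. They do not cover arbitrary group-theoretical categories, nor arbitrary solvable ones.

In this paper we decide which of the theorems on groups listed above hold for integral \emph{weakly group-theoretical} categories, that is, those Morita equivalent to a nilpotent fusion category. Etingof, Nikshych and Ostrik asked whether every integral fusion category is of this kind \cite[Question 2]{ENO2}. We do not address that question, and the hypothesis is used in an essential way.

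\begin{theorem}\label{components} Let $\C$ be an integral weakly group-theoretical fusion category. Then the following hold:
\begin{enumerate}
\item[(i)] $\Delta(\C)$ has at most three connected components, and at most two if $\C$ is solvable.
\item[(ii)] $\Delta(\C)$ has three components if and only if the adjoint subcategory $\C_{ad}$ is equivalent to $\Rep \SL_2(2^n)$, for some $n\geq 2$, and every simple object of $\C$ is the tensor product of an object of $\C_{ad}$ and an invertible object.
\end{enumerate}
\end{theorem}

The next theorem allows us to transfer results from groups to categories at the cost of one clique.

\begin{theorem}\label{transfer} Let $\C$ be an integral weakly group-theoretical fusion category. There exist a finite group $\Gamma$ and a clique $Q$ of $\Delta(\C)$ such that $\Delta(\Gamma)$ is a subgraph of $\Delta(\C)$ with vertex set $\rho(\C)\setminus Q$. If $\C$ is solvable, then $\Gamma$ can be chosen solvable.
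\end{theorem}

\begin{theorem}\label{four} Let $\C$ be an integral weakly group-theoretical fusion category. Among any four vertices of $\Delta(\C)$, two are adjacent. If $\C$ is solvable, then $\rho(\C)$ is a union of three cliques.
\end{theorem}

One might expect the solvable case to improve as it does for groups. It does not.

\begin{theorem}\label{palfy-fails} There exists a solvable integral fusion category whose prime graph has three pairwise non-adjacent vertices.
\end{theorem}

Thus both numbers in Theorem \ref{four} are best possible, already for solvable categories, and the clique in Theorem \ref{transfer} cannot be dispensed with.

\medbreak Our starting point is Natale's theorem that an integral weakly group-theoretical braided category has a pointed core \cite{Ncore}. Applied to the center of $\C$, it presents $\C$ as an equivariantization of a \emph{multi-fusion} category whose diagonal components are pointed. The resulting dimension formula involves a finite group $H$, an $H$-module $V$ and a family of $2$-cocycles. We show that a prime which is not accounted for by $H$ or $V$ determines a proper fusion subcategory, and that such primes form a clique. We then show that the cocycles cannot destroy the edges coming from $V$. The classification of finite simple groups enters only through Theorem \ref{groups}, and through a cited bound in Proposition \ref{rhosigma}.

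\medbreak Section \ref{s-groups} collects the facts on ordinary and projective degrees that we need. Section \ref{s-wgt} establishes the dimension formula, and Section \ref{s-vertices} studies the vertices of $\Delta(\C)$. Theorems \ref{components}, \ref{transfer} and \ref{four} are proved in Section \ref{s-proofs}, and Theorem \ref{palfy-fails} in Section \ref{s-example}. Two applications are given in Section \ref{s-appl}.

\section{Degrees of representations of a finite group}\label{s-groups}

All groups in this section are finite. We write $\pi(n)$ for the set of prime divisors of $n$ and $\rho(G)$ for the vertex set of $\Delta(G)$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices.

\subsection{The graph $\Delta(G)$}

\begin{theorem}\label{groups} Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] A prime $p$ is not in $\rho(G)$ if and only if $G$ has a normal abelian Sylow $p$-subgroup \textup{(Ito--Michler; see \cite{Michler})}.
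\item[(ii)] $\Delta(G)$ has at most three components \cite{MSW}. It has three if and only if $G$ is the direct product of an abelian group and $\SL_2(q)$, $q=2^n\geq 4$ \cite{LW}. They are then $\{2\}$, $\pi(q-1)$ and $\pi(q+1)$.
\item[(iii)] If $G$ is solvable, then $\rho(G)$ is a union of two cliques \cite{ACDKP}.
\item[(iv)] Among any four vertices of $\Delta(G)$, two are adjacent \cite{MT}.
\item[(v)] If $p_1,p_2,p_3$ are pairwise non-adjacent vertices, then $G$ has a normal subgroup isomorphic to $\SL_2(q)$ or $\PSL_2(q)$ where, after reordering, $q$ is a power of $p_1$ and $p_2,p_3$ are odd divisors of $q-1$ and $q+1$, respectively \textup{(\cite{DKP}, \cite[Theorem A]{ACDPS})}. \qed
\end{enumerate}
\end{theorem}

\subsection{Projective degrees}
For $\alpha\in H^2(L,k^*)$, let $\cd(L,\alpha)$ be the set of degrees of the irreducible $\alpha$-projective representations of $L$, which we call \emph{$\alpha$-degrees}. Restrictions of $\alpha$ are denoted by the same letter. We use the following standard facts \cite[Chapter 11]{Is}.

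\begin{enumerate}
\item[(P1)] Each $\alpha$-degree divides $|L|$ and is divisible by the order of $\alpha$. If $L$ is abelian there is only one $\alpha$-degree, and it is $1$ if $L$ is cyclic. If $\cd(L,\alpha)=\{1\}$, then $L$ is abelian.
\item[(P2)] Let $N$ be normal in $L$. The $\alpha$-degrees of $L$ are the numbers $|L:L_\theta|\,\theta(1)\,e$. Here $\theta$ runs over the irreducible $\alpha$-characters of $N$, $L_\theta$ is the inertia group, and $e$ runs over $\cd(L_\theta/N,\beta_\theta)$ for a certain class $\beta_\theta$.
\item[(P3)] If $L$ has a normal abelian Sylow $p$-subgroup $P$, then all $\alpha$-degrees of $L$ have the same $p$-part. It is $1$ if and only if $\alpha|_P$ is trivial.
\end{enumerate}

\begin{lemma}\label{dominate} Suppose that $\alpha\in H^2(L,k^*)$ is trivial on $[L,L]$. For every $\chi\in\Irr(L)$ there is $e\in\cd(L,\alpha)$ with $\pi(\chi(1))\subseteq\pi(e)$.
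\end{lemma}

\begin{proof} Let $\pi$ be the set of primes dividing the order of $\alpha$, and let $N/[L,L]$ be the Hall $\pi'$-subgroup of $L/[L,L]$. By corestriction, $\alpha|_N$ is killed by $|N:[L,L]|$, so it is trivial. Let $\theta\in\Irr(N)$ lie under $\chi$. Then $\chi(1)/\theta(1)$ is a $\pi$-number. By (P2) some $\alpha$-degree $e$ of $L$ is divisible by $\theta(1)$, and by (P1) it is divisible by every prime in $\pi$.
\end{proof}

\begin{lemma}\label{sl2} Let $S$ be $\SL_2(q)$ or $\PSL_2(q)$, where $q\geq 4$ is a power of the prime $p_1$. Let $S_1\leq S$ and $\alpha\in H^2(S_1,k^*)$, and put $\Sigma=\{|S:S_1|\,e:\ e\in\cd(S_1,\alpha)\}$.
\begin{enumerate}
\item[(i)] If $p_2\mid q-1$ and $p_3\mid q+1$ are odd primes, then some element of $\Sigma$ is divisible by $p_1$, $p_2$ or $p_3$.
\item[(ii)] If $q$ is even and $\pi$ is one of $\{2\}$, $\pi(q-1)$, $\pi(q+1)$, then some element of $\Sigma$ is not a $\pi$-number.
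\end{enumerate}
\end{lemma}

\begin{proof} We use Dickson's list of subgroups and the Schur multipliers \cite[II.8.27 and V.25.7]{Hu}, and argue by contradiction.

(i). The group $S_1$ contains a Sylow $p_1$-subgroup and has order divisible by $p_3$, so $S_1=S$. By (P1) the order of $\alpha$ is prime to $p_1$, so the $\alpha$-representations lift to $\SL_2(q)$. Some irreducible one has degree greater than $1$. That degree is $q$, $q\pm1$ or $(q\pm1)/2$, a contradiction.

(ii). The order of $S_1$ is divisible by $q^2-1$, $q(q+1)$ or $q(q-1)$, respectively. Hence $S_1=S$, unless $\pi=\pi(q+1)$ and $S_1$ is a Borel subgroup. In the latter case all $\alpha$-degrees are $1$, although $S_1$ is nonabelian. So $S_1=S$. If $\alpha$ is trivial, then $q,q+1\in\Sigma$. Otherwise $q=4$ and $6\in\Sigma$. Both cases are contradictory.
\end{proof}

\section{Weakly group-theoretical fusion categories}\label{s-wgt}

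We refer to \cite{ENO,ENO2,DGNO} for terminology. \emph{Until the end of Section \ref{s-proofs}, $\C$ is an integral weakly group-theoretical fusion category.}

\subsection{De-equivariantization along the center}
A multi-fusion category $\D$ has unit $\bigoplus_{a\in\Omega}\un_a$, with the $\un_a$ simple, and components $\D_{ab}=\un_a\otimes\D\otimes\un_b$. It is indecomposable if all $\D_{ab}$ are nonzero.

\begin{proposition}\label{model} There is an equivalence $\C\cong\D^G$, where $\D$ is an indecomposable multi-fusion category with pointed center, and $G$ is a finite group acting on $\D$ by tensor autoequivalences, transitively on $\Omega$.
\end{proposition}

\begin{proof} Let $\Rep G$ be a maximal Tannakian subcategory of $\Z(\C)$, with regular algebra $k^G$. This is a commutative separable algebra in $\Z(\C)$, so its modules in $\C$ form a multi-fusion category $\D$. The group $G$ acts on $\D$ and $\D^G\cong\C$ \cite[Section 4.2]{DGNO}. As the unit of $\C$ is simple, $G$ is transitive on $\Omega$.

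By \cite[Corollary 4.5]{Sch}, $\Z(\D)$ is equivalent to the category of local $k^G$-modules in $\Z(\C)$, which is the core of $\Z(\C)$. Now $\Z(\C)$ is integral and weakly group-theoretical \cite[Proposition 4.1]{ENO2}, and the core of such a braided category is a pointed fusion category \cite[Theorem 1.1]{Ncore}. In particular the unit of $\Z(\D)$ is simple, so $\D$ is indecomposable.
\end{proof}

Let $A$ be the abelian group of invertible objects of $\Z(\D)$, written additively. The functor $x\mapsto x\otimes\un_a$ is the forgetful functor under the equivalence $\Z(\D)\cong\Z(\D_{aa})$ of \cite[Theorem 2.5.1]{KZ}, so it is dominant. Hence $\D_{aa}$ is pointed, and its group of invertible objects is a quotient $V_a=A/\Lambda_a$. The group $A$ acts on each $\Irr(\D_{ab})$. The left and right actions agree, so $\Lambda_a+\Lambda_b$ acts trivially.

\begin{lemma}\label{fusion} The action of $A$ on $\Irr(\D_{ab})$ is transitive. Let $A_{ab}$ be its kernel, and put $d_Y=|A_{ab}:\Lambda_a|^{1/2}$ for $Y\in\Irr(\D_{ab})$. If $Y'\in\Irr(\D_{bc})$, then the simple constituents $Y''$ of $Y\otimes Y'$ form one orbit under $A_{ab}+A_{bc}$ and have a common multiplicity $e$. If there are $n$ of them, then
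\begin{equation}\label{mult} d_Y\,d_{Y'}=e\,n\,d_{Y''}.\end{equation}
\end{lemma}

\begin{proof} Let $Y,Y_1\in\Irr(\D_{ab})$. The object $Y_1\otimes Y^*$ of $\D_{aa}$ is nonzero, and $x\otimes\un_a$ occurs in it with multiplicity $\dim\Hom(x\otimes Y,Y_1)$. This gives transitivity and shows that $Y_1\otimes Y^*$ has length $d_Y^2$. The constituents of $Y\otimes Y^*$, and likewise of $Y^*\otimes Y$, are the images of the elements of $A_{ab}$.

The object $Y\otimes Y'$ is invariant under $A_{ab}+A_{bc}$. Conversely, if $Y''$ and $x\otimes Y''$ both occur in it, then
$$0\neq\Hom(x\otimes Y\otimes Y',Y\otimes Y')\cong\Hom(x\otimes Y^*\otimes Y,Y'\otimes Y'^*),$$
so $x\in A_{ab}+A_{bc}$. Finally, computing the length of $(Y\otimes Y')\otimes(Y\otimes Y')^*$ in two ways gives $d_Y^2d_{Y'}^2=(en)^2d_{Y''}^2$.
\end{proof}

\subsection{Dimensions of simple objects}
A simple object $Y$ of $\D$ has a stabilizer $G_Y$, and the obstruction to making $Y$ equivariant is a class $\alpha_Y\in H^2(G_Y,k^*)$. This class is compatible with conjugation in $G$. Suppose that a subgroup $L$ fixes objects $Y,Y',Y''$ as in Lemma \ref{fusion}. Then $\Hom(Y'',Y\otimes Y')$ is a projective representation of $L$ of dimension $e$, and taking determinants we get
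\begin{equation}\label{alpha} (\alpha_Y\,\alpha_{Y'}\,\alpha_{Y''}^{-1})^e=1\quad\text{in }H^2(L,k^*).\end{equation}

Fix $o\in\Omega$ and put
$$H=G_o,\qquad V=V_o,\qquad \mathcal Y=\bigcup_{b\in\Omega}\Irr(\D_{ob}).$$
The group $H$ acts on $V$ by automorphisms and permutes $\mathcal Y\supseteq V$. For $Y\in\mathcal Y$ we have $G_Y=H_Y$. By \eqref{alpha}, $\alpha_{\lambda+\mu}=\alpha_\lambda\alpha_\mu$ on $H_\lambda\cap H_\mu$, for all $\lambda,\mu\in V$.

As in \cite[Corollary 2.13]{BN}, the simple objects of $\C=\D^G$ are the objects $X_{Y,\chi}$, where $Y$ runs over the $H$-orbits in $\mathcal Y$ and $\chi$ over the irreducible $\alpha_Y$-characters of $H_Y$. The underlying object of $X_{Y,\chi}$ consists of $\chi(1)$ copies of each $G$-conjugate of $Y$. We say that $X_{Y,\chi}$ \emph{lies over} $Y$.

\begin{proposition}\label{dimension} The numbers $d_Y$ are integers, and
\begin{equation}\label{dim}\FPdim X_{Y,\chi}=|H:H_Y|\,d_Y\,\chi(1).\end{equation}
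\end{proposition}

\begin{proof} For $X\in\D^G$, add the numbers $d_Y$ over the simple summands $Y$ of $\un_a\otimes X$, with multiplicities. The result is independent of $a$, by transitivity, and is multiplicative in $X$, by \eqref{mult}. Being positive, it equals $\FPdim X$. This proves \eqref{dim}. Since $\C$ is integral, $d_Y$ is rational, and its square is an integer.
\end{proof}

The objects over $\un_o$ form a fusion subcategory equivalent to $\Rep H$. So $\Delta(H)$ is a subgraph of $\Delta(\C)$, and $H$ is solvable if $\C$ is \cite[Proposition 4.5]{ENO2}.

\section{The vertices of the prime graph}\label{s-vertices}

For a prime $p\notin\rho(H)$, let $P_p$ be the normal abelian Sylow $p$-subgroup of $H$. By (P3) and \eqref{dim},
\begin{equation}\label{constant}\text{if }p\notin\rho(H),\text{ all dimensions over a given }Y\text{ have the same }p\text{-part.}\end{equation}
Let $R$ be the set of primes $p\notin\rho(H)$ such that $P_p$ acts nontrivially on the $p'$-part $V_{p'}$ of $V$, and let
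$$Q=\rho(\C)\setminus(\rho(H)\cup R).$$
For $y\in R$, fix a minimal $H$-submodule $M_y$ of $[V_{y'},P_y]$. By coprimality, $P_y$ fixes no nonzero element of $M_y$.

\subsection{Two cliques}

\begin{lemma}\label{R} Some simple object of $\C$ has dimension divisible by every prime in $R$. In particular $R$ is a clique.
\end{lemma}

\begin{proof} Write $\sum_{y\in R}M_y$ as a direct sum of simple modules, and choose $\lambda$ with a nonzero component in each of them. For $y\in R$, the normal subgroup $P_y$ acts nontrivially on some summand, hence without nonzero fixed points on it. So $y$ divides $|H:H_\lambda|$.
\end{proof}

\begin{proposition}\label{Q} For $p\in Q$, the simple objects of dimension prime to $p$ span a proper fusion subcategory $\C_p$ of $\C$. The set $Q$ is a clique.
\end{proposition}

\begin{proof} Call $Y\in\Irr(\D_{ab})$ \emph{$p$-trivial} if $p\nmid d_Y$, the Sylow $p$-subgroup $P$ of $G_a$ fixes $Y$, and $\alpha_Y|_P$ is trivial. This notion is $G$-invariant. By (P3) and \eqref{dim}, $X_{Y,\chi}$ has dimension prime to $p$ if and only if $Y$ is $p$-trivial.

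Let $Y\in\Irr(\D_{ab})$ and $Y'\in\Irr(\D_{bc})$ be $p$-trivial. As $P$ fixes $Y$, it fixes $b$, so it is also the Sylow $p$-subgroup of $G_b$ and it fixes $Y'$. In \eqref{mult}, the numbers $e$, $n$ and $d_{Y''}$ are prime to $p$. Hence $P$ fixes one of the $n$ constituents of $Y\otimes Y'$. These constituents form an orbit of length prime to $p$ under a subgroup of $V_a$, so they form an orbit under a subgroup of $(V_a)_{p'}$. Since $p\notin R$, the group $P$ acts trivially on $(V_a)_{p'}$, and therefore it fixes every constituent $Y''$. By \eqref{alpha}, $\alpha_{Y''}|_P$ is trivial. So every $Y''$ is $p$-trivial.

Thus $\C_p$ is closed under tensor products. It is clearly closed under duals, and it is proper because $p\in\rho(\C)$. As $\FPdim\C_p$ divides $\FPdim\C$ \cite[Proposition 8.15]{ENO}, we have
\begin{equation}\label{half}\FPdim\C_p\leq\tfrac12\FPdim\C.\end{equation}
For $p,p'\in Q$, the subcategories $\C_p$ and $\C_{p'}$ share the unit object. By \eqref{half}, some simple object belongs to neither.
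\end{proof}

\subsection{The cocycles attached to $V$}
If all classes $\alpha_\lambda$ were trivial, the dimensions over $V$ would be the character degrees of $\widehat V\rtimes H$. The next proposition is a substitute for this. Its second step adapts the primitivity argument in \cite[Lemma 2.1]{ACDPS}.

\begin{proposition}\label{cocycles} Suppose that $y\in R$ is not adjacent in $\Delta(\C)$ to some $u\in\rho(H)$. Then $\alpha_\lambda$ is trivial on $[H_\lambda,H_\lambda]$, for every $\lambda\in M_y$.
\end{proposition}

\begin{proof} Put $M=M_y$ and $P=P_y$, and let $r\neq y$ be the characteristic of $M$. Note that $\alpha_\lambda^r=1$ for $\lambda\in M$.

\medbreak\emph{Step 1. The conclusion holds if $\lambda\neq0$ lies in a homogeneous component $M_1$ of the $P$-module $M$.}

Let $K=C_P(M_1)$, so that $P/K$ is cyclic. The group $H_\lambda$ stabilizes $M_1$ and hence acts on $P/K$. The kernel $L$ of this action contains $[H_\lambda,H_\lambda]$ and $K$. Since $[P,L]\subseteq K$, the group $P$ normalizes $L$ and centralizes $L/K$. Hence $L$ fixes pointwise the $P$-submodule $M'$ generated by $\lambda$.

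The map $\mu\mapsto\alpha_\mu|_L$ is a $P$-equivariant homomorphism from $M'$ to the $r$-primary part of $H^2(L,k^*)$. As $r\nmid|K|$, inflation identifies the target with the $r$-primary part of $H^2(L/K,k^*)$, on which $P$ acts trivially. But $M'=[M',P]$. So the homomorphism is trivial.

\medbreak\emph{Step 2.} For $\lambda\neq0$ in $M$, the prime $y$ divides $|H:H_\lambda|$. By hypothesis and \eqref{dim}, $u$ divides neither $|H:H_\lambda|$ nor any $\alpha_\lambda$-degree. If $u=r$, then (P1) shows that $\alpha_\lambda$ is trivial. So assume $u\neq r$. By Step 1, it suffices to prove that $M$ is homogeneous under $P$.

Let $\lambda\neq0$ lie in a homogeneous component. By Step 1 and Lemma \ref{dominate}, $u\notin\rho(H_\lambda)$. So $H_\lambda$ has a normal abelian Sylow $u$-subgroup $U(\lambda)$, which is a Sylow subgroup of $H$.

Suppose that $\lambda,\lambda'$ are nonzero and lie in distinct homogeneous components. Some Sylow $u$-subgroup $U$ of $H$ fixes $\lambda+\lambda'$, and each element of $U$ either fixes $\lambda$ and $\lambda'$ or interchanges them. An interchange forces $u=2$, so $r$ is odd. It sends $\lambda-\lambda'$ to its negative, so the $H$-orbit of $\lambda-\lambda'$ has even length, which was excluded. Therefore $U(\lambda)=U=U(\lambda')$.

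If there were two or more components, $U(\lambda)$ would thus be independent of $\lambda$, and hence normal in $H$. This contradicts $u\in\rho(H)$.
\end{proof}

\section{Proof of the main results on the prime graph}\label{s-proofs}

\begin{proof}[Proof of Theorem \ref{components}] If $H$ is abelian, then $\rho(\C)=R\cup Q$ is a union of two cliques, and there are at most two components. Assume from now on that $H$ is nonabelian.

\medbreak\emph{Claim. If a component $\pi$ of $\Delta(\C)$ is disjoint from $\rho(H)$, then $\Delta(\C)$ has exactly two components.}

The group $H$ has the normal abelian Hall $\pi$-subgroup $N=\prod_{p\in\pi}P_p$. By \eqref{constant}, there is $Y\in\mathcal Y$ such that all dimensions over $Y$ are divisible by a prime in $\pi$. As $\pi$ is a component, they are all $\pi$-numbers. Hence $H=NH_Y$, and all $\alpha_Y$-degrees are $\pi$-numbers. Apply (P2) to the normal subgroup $N\cap H_Y$ of $H_Y$. The factors $|L:L_\theta|$ and $e$ there are $\pi'$-numbers, so they equal $1$. By (P1), the group $H_Y/(N\cap H_Y)\cong H/N$ is abelian.

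Thus $[H,H]$ is a nontrivial $\pi$-group, and so $\pi$ is the only component disjoint from $\rho(H)$. Moreover $H=N\rtimes K$ with $K$ abelian, and $\rho(H)$ consists of the primes $p$ whose Sylow subgroup $K_p$ acts nontrivially on $\Irr(N)$. A group is not a union of two proper subgroups. So for two such primes $p,p'$, some character of $N$ is moved by both $K_p$ and $K_{p'}$, and its orbit has length divisible by $pp'$. Hence $\Delta(H)$ is connected, and the claim follows.

\medbreak If every component of $\Delta(\C)$ meets $\rho(H)$, then $\Delta(\C)$ has no more components than $\Delta(H)$. Part (i) now follows from Theorem \ref{groups} (ii), (iii).

Suppose that $\Delta(\C)$ has three components. By the claim, $\Delta(H)$ has three components, lying in distinct components of $\Delta(\C)$. So $H$ is the direct product of an abelian group and $S=\SL_2(q)$, $q=2^n\geq4$.

Let $Y\in\mathcal Y$, and suppose that $|H:H_Y|\,d_Y>1$ or $\alpha_Y\neq1$. By (P1), the dimensions over $Y$ have a common prime divisor, so all their prime divisors lie in one component. Put $S_1=S\cap H_Y$. Then $|S:S_1|$ divides $|H:H_Y|$, and each $\alpha_Y$-degree of $S_1$ divides one of $H_Y$, by (P2). This contradicts Lemma \ref{sl2} (ii).

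Hence $H_Y=H$, $d_Y=1$ and $\alpha_Y=1$ for all $Y\in\mathcal Y$. There is therefore an invertible object $g_Y$ over each $Y$, and the simple objects over $Y$ are the $W\otimes g_Y$, with $W\in\Irr(H)$. So every simple object of $\C$ is the product of an object of $\Rep S$ and an invertible object. It follows that $\C_{ad}=(\Rep S)_{ad}=\Rep S$. Conversely, a category of this form has the same set of dimensions as $\Rep S$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}] Let $R_1$ be the set of primes in $R$ that are not adjacent to some prime in $\rho(H)$. Put $M=\sum_{y\in R_1}M_y$ and $\Gamma_1=\widehat M\rtimes H$. The character degrees of $\Gamma_1$ are the numbers $|H:H_\lambda|\,\chi(1)$, with $\lambda\in M$ and $\chi\in\Irr(H_\lambda)$.

The module $M$ is the direct sum of some of the $M_y$. If $\lambda\in M$ has components $\lambda_i$, then $H_\lambda=\bigcap_iH_{\lambda_i}$ and $\alpha_\lambda=\prod_i\alpha_{\lambda_i}$ on $H_\lambda$. By Proposition \ref{cocycles}, $\alpha_\lambda$ is trivial on $[H_\lambda,H_\lambda]$. By Lemma \ref{dominate} and \eqref{dim}, $\Delta(\Gamma_1)$ is a subgraph of $\Delta(\C)$.

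Clearly $\rho(H)\cup R_1\subseteq\rho(\Gamma_1)$. Let $p\notin\rho(H)\cup R$. Then $P_p$ acts trivially on $M_{p'}$. It also acts trivially on the semisimple module $M_p$, being a normal $p$-subgroup. So $\Gamma_1$ has a normal abelian Sylow $p$-subgroup. Hence $\rho(\Gamma_1)\subseteq\rho(H)\cup R$.

Let $\Gamma$ be the direct product of $\Gamma_1$ and one nonabelian group of order $y^3$ for each $y\in R\setminus R_1$. Each such $y$ is adjacent in $\Delta(\C)$ to all other primes in $\rho(H)\cup R$, by Lemma \ref{R} and the definition of $R_1$. So $\Delta(\Gamma)$ is a subgraph of $\Delta(\C)$ with vertex set $\rho(H)\cup R=\rho(\C)\setminus Q$, and $Q$ is a clique by Proposition \ref{Q}. Finally, $\Gamma$ and $H$ have the same nonabelian composition factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}] The second statement follows from Theorems \ref{transfer} and \ref{groups} (iii).

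Suppose that $\Delta(\C)$ has four pairwise non-adjacent vertices. At most one of them lies in $Q$, and by Theorem \ref{groups} (iv) they do not all lie in $\rho(\Gamma)$. So we may call them $p_1,p_2,p_3\in\rho(\Gamma)$ and $w\in Q$. By Theorem \ref{groups} (v), each $p_i$ divides the order of a nonabelian composition factor of $\Gamma$, and hence of $H$. Thus $p_i\in\rho(H)$. Applying Theorem \ref{groups} (v) to $H$, we obtain a normal subgroup $S$ of $H$ as described there.

By \eqref{constant}, there is $Y\in\mathcal Y$ such that $w$ divides all dimensions over $Y$. These dimensions are then prime to $p_1p_2p_3$. With $S_1=S\cap H_Y$, so are the index $|S:S_1|$ and all $\alpha_Y$-degrees of $S_1$. This contradicts Lemma \ref{sl2} (i).
\end{proof}

\section{A solvable fusion category with three non-adjacent primes}\label{s-example}

This section is independent of the preceding three. We first construct a twisted quantum double in which two primes $3$ and $v$ are non-adjacent on a large subcategory. We then extend that subcategory by objects of dimension prime to $3v$, and attach a third prime to the new objects.

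The group $P$ below comes from a skew polynomial ring, like the groups studied by Riedl \cite{Ri}. The Lie cocycle $c$ is the one that presents a metric Lie algebra as a $T^*$-extension in the sense of Bordemann \cite{Bo}.

\subsection{A nilpotent group and a $3$-cocycle}
Let $r\equiv2\pmod3$ be a prime, large enough for Lemma \ref{integrate}. Put $F=\F_{r^9}$ and $F_0=\F_{r^3}$. Let $F'$ be the kernel of the trace $F\to F_0$, and let $N$ be the kernel of the norm $F^*\to F_0^*$. The order $r^6+r^3+1$ of $N$ is prime to $3(r^3-1)$. So
$$F=F_0\oplus F',\qquad F^*=F_0^*\times N,$$
and the first decomposition is orthogonal for the form $\Tr(ab)$, where $\Tr=\Tr_{F/\F_r}$. Since $N\cap F_0=1$,
\begin{equation}\label{fpf} t\mapsto t^{1-r^i}\text{ is an automorphism of }N,\qquad 1\leq i\leq 8.\end{equation}

Consider the skew polynomial ring $F[x]$, with $xa=a^rx$, and write $\{f,g\}=fg-gf$. The functional $\tau(\sum a_ix^i)=\Tr(a_9)$ satisfies $\tau(fg)=\tau(gf)$. Let
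$$\p=Fx\oplus Fx^2\oplus Fx^3\oplus Fx^4,$$
with Lie bracket $[a,b]$ obtained from $\{a,b\}$ by discarding the terms of degree greater than $4$. Define an alternating trilinear form on $\p$ by
$$c(a,b,z)=\tau(\{a,b\}z).$$
Of two degrees with sum $9$, exactly one is at most $4$. Therefore
$$c([a,b],y,z)+c([y,z],a,b)=\tau(\{a,b\}\{y,z\}).$$
Grouping the six terms of the coboundary of $c$ in pairs, we get
$$-\tau(\{a,b\}\{y,z\})+\tau(\{a,y\}\{b,z\})-\tau(\{a,z\}\{b,y\}),$$
which vanishes by the trace property and the Jacobi identity. So $c$ is a $3$-cocycle.

Let $P$ be the $r$-group given by $\p$ with the Campbell--Hausdorff product. Two elements commute in $P$ if and only if they commute in $\p$.

\begin{lemma}\label{integrate} For all sufficiently large $r$, there is a normalized $3$-cocycle $\omega:P^3\to\F_r$ with the following properties:
\begin{enumerate}
\item[(i)] $\omega(a,b,z)=c(a,b,z)/6$ whenever $a,b,z$ commute pairwise.
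\item[(ii)] An automorphism of $\p$ that multiplies $c$ by a sign multiplies $\omega$ by the same sign.
\end{enumerate}
\end{lemma}

\begin{proof} We use van Est's integration of Lie algebra cocycles \cite{vE}. Let $\mathfrak f_n$ be the free nilpotent Lie ring of class $4$ on generators $X_1,\dots,X_n$. It carries a universal $3$-cocycle with values in $W_n=\Lambda^3\mathfrak f_n/\partial\Lambda^4\mathfrak f_n$, which defines a closed left-invariant form on the real group $\exp(\mathfrak f_n\otimes\mathbb R)$.

Fill in simplices of this group by iterated cones along left translates of one-parameter subgroups. These simplices are parametrized by polynomials with rational coefficients. They are compatible with faces, left translations and homomorphisms. Integrating over the simplex with vertices $1,X_1,X_1X_2,X_1X_2X_3$ gives an element of $W_3\otimes\mathbb Q$, that is, a formula
$$\omega(X_1,X_2,X_3)=\sum_iq_i\,c(l_i,l_i',l_i''),$$
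with $q_i\in\mathbb Q$ and Lie monomials $l_i,l_i',l_i''$.

By Stokes' theorem, this formula satisfies the group cocycle identity in $W_4\otimes\mathbb Q$. It vanishes when some $X_i$ is set equal to $0$, and it reduces to $c/6$ on the abelian quotient of $\mathfrak f_3$. These are finitely many identities in finitely generated abelian groups tensored with $\mathbb Q$, so they hold after inverting finitely many primes. For $r$ outside this finite set, the formula specializes to $(\p,c)$ and has the stated properties.
\end{proof}

Choose a prime $v$ dividing $r^2+r+1$. Then $v\geq5$, and $v$ divides neither $r-1$ nor $|N|$. Let $B\subseteq F_0^*$ be the subgroup of order $v$. An element $t\in F^*$ acts on $\p$ by conjugation, multiplying $Fx^i$ by $t^{1-r^i}$. Let $\sigma$ be the automorphism of order $3$ that raises all coefficients to the power $r^3$. Put
$$K=(N\times B)\rtimes\langle\sigma\rangle,\qquad E=P\rtimes K.$$
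Let $\kappa$ generate the cyclic group $B\times\langle\sigma\rangle$ of order $3v$. Then $K=N\rtimes\langle\kappa\rangle$ and $C_N(\kappa)=1$. The group $K$ preserves $c$. The involution $\iota:x\mapsto-x$ commutes with $K$ and changes the sign of $c$.

A cocycle $\nu$ on a group $X$ that is invariant under a group $J$ extends to $X\rtimes J$ by
\begin{equation}\label{extend}\nu(x_1j_1,x_2j_2,x_3j_3)=\nu(x_1,\,j_1\cdot x_2,\,j_1j_2\cdot x_3).\end{equation}
We extend $\omega$ to $E$ in this way, and identify $\F_r$ with the $r$th roots of unity in $k$. On pairwise commuting triples in $P$, the form $c$ is the alternating sum of $\omega$ over all permutations. This sum depends only on the cohomology class of $\omega$, so it is invariant under conjugation by $E$.

\begin{lemma}\label{pairs} Let $a,b\in P$ commute. Suppose that $c(a,b,z)=0$ for every $z\in P$ commuting with $a$ and $b$. Then some element of order $3$ in $E$ centralizes both $a$ and $b$.
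\end{lemma}

\begin{proof} Write $\p=\p_0\oplus\p'$, where the coefficients lie in $F_0$ and $F'$, respectively. It suffices to conjugate $a$ and $b$ simultaneously into $\p_0$, which is fixed by $\sigma$. By the \emph{leading} term of an element we mean its term of lowest degree.

We may assume that $a\neq0$ has leading term $a_ix^i$, and that $b$ has no term of degree less than $i$. By \eqref{fpf}, after conjugating by $N$ we have $a_i\in F_0$. For $j\geq1$,
$$\{a_ix^i,\beta x^j\}=(a_i\beta^{r^i}-\beta a_i^{r^j})x^{i+j}.$$
If this vanishes and $\beta\neq0$, then $\beta^{r^i-1}\in F_0$, so $\beta\in F_0$ by \eqref{fpf}. Hence
\begin{equation}\label{bij}\{a_ix^i,\,\cdot\,\}:F'x^j\to F'x^{i+j}\quad\text{is bijective.}\end{equation}
Conjugating successively by suitable elements of $F'x,F'x^2,\dots$, we arrange that $a\in\p_0$.

Write $b=b_0+b'$, and suppose that $b'\neq0$ has leading degree $j$. The $\p'$-component of $[a,b]=0$ is $[a,b']$, so $i+j\geq5$ by \eqref{bij}. Put $l=9-i-j$, so that $1\leq l\leq4$. Every $z=\zeta x^l$ commutes with $a$ and $b$ in $\p$, because $i+l\geq5$. We have
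$$c(a,b,z)=\Tr\bigl(f\,\zeta^{r^{i+j}}\bigr),$$
where $f$ is the coefficient of $x^{i+j}$ in $\{a,b\}$. By \eqref{bij}, the $F'$-component of $f$ is nonzero. So $c(a,b,z)\neq0$ for some $\zeta$, contrary to the hypothesis. Hence $b\in\p_0$.
\end{proof}

\subsection{The twisted quantum double}
The simple objects of $\Z(\vect_E^\omega)$ supported on the conjugacy class of $y\in E$ have dimensions $|E:C_E(y)|\,e$, with $e\in\cd(C_E(y),\alpha_y)$. Here, in additive notation,
$$\alpha_y(g,h)=\omega(y,g,h)-\omega(g,y,h)+\omega(g,h,y);$$
see \cite[Section 8]{NP}. Let $\B_0$ be the fusion subcategory of objects supported on the normal subgroup $PN$.

\begin{proposition}\label{even} The primes $3$ and $v$ are non-adjacent vertices of $\Delta(\B_0)$.
\end{proposition}

\begin{proof} \emph{Case 1: $y\in PN\setminus P$.} By \eqref{fpf}, each $t\neq1$ in $N$ acts on $P$ without nontrivial fixed points. So $y$ is conjugate to such a $t$, and $C_E(t)=N\times B$ is cyclic. The dimensions equal $3|P|$. They are divisible by $3$ and prime to $v$.

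\medbreak\emph{Case 2: $1\neq y\in P$.} Put $L=C_E(y)$ and $L_0=C_P(y)$. Conjugation by $P$ preserves leading terms, so by \eqref{fpf} the image of $L$ in $K$ meets $N$ trivially. Hence $L/L_0$ is cyclic of order dividing $3v$. By Lemma \ref{pairs} with $b=0$, the group $L$ contains an element $s$ of order $3$.

For commuting $b,z\in L_0$ we have $\alpha_y(b,z)-\alpha_y(z,b)=c(y,b,z)$. So if $b$ is $\alpha_y$-regular in $L_0$, Lemma \ref{pairs} shows that $b$ is centralized by an element of order $3$ in $L$. As $L/L_0$ has a unique subgroup of order $3$, the $L_0$-class of $b$ is stable under $s$.

The regular class sums form a basis of the center of the twisted group algebra of $L_0$. Conjugation by $s$ multiplies each of them by a scalar which is both an $r$th root and a cube root of unity. So $s$ acts trivially on this center, and it fixes every irreducible $\alpha_y$-character of $L_0$. Since $9\nmid|E|$, it follows from (P1) and (P2) that all dimensions in this case are prime to $3$. For $y=x$ they are divisible by $v$, because $B$ acts faithfully on $Fx$.

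\medbreak\emph{Case 3: $y=1$.} The dimensions are the character degrees of $E$. Those of $K$ are $1$ and $3$. By Case 2, the stabilizer in $K$ of each nontrivial class of $P$ is cyclic of order divisible by $3$. The actions of $K$ on the classes and on the irreducible characters of $P$ are permutation isomorphic \cite[Theorem 13.24]{Is}. So by (P2), the degrees over nontrivial characters of $P$ are prime to $3$.
\end{proof}

\subsection{A graded extension}
Extend $\iota$ to $E$ by letting it act trivially on $K$, and define $\phi(e)=\iota(\kappa e\kappa^{-1})$. This automorphism of $E$ changes the sign of $\omega$ and acts trivially on $E/PN$. Its square is conjugation by $\kappa^2$. Put
$$G_0=\{(e,e')\in E\times E:\ e^{-1}e'\in PN\},\qquad G=G_0\rtimes\langle\epsilon\rangle,$$
where $\epsilon$ interchanges the two factors. Let $H=\{(e,\phi(e)):e\in E\}\subseteq G_0$.

By \eqref{extend}, the cocycle $\omega\oplus\omega$ on $P\times P$ extends to a cocycle $\tilde\omega$ on $G$, and $\tilde\omega$ vanishes identically on $H$. Let $\B$ be the group-theoretical category of $kH$-bimodules in $\vect_G^{\tilde\omega}$. It is solvable because $G$ is. Its simple objects supported on $HgH$ have dimensions $|H:H\cap gHg^{-1}|\,e$, where $e$ runs over the projective degrees of $H\cap gHg^{-1}$ for a certain cocycle \cite{Os}.

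\begin{proposition}\label{odd} The category $\B$ is a $\mathbb Z_2$-extension $\B_0\oplus\B_1$ of $\B_0$, and every simple object of $\B_1$ has dimension prime to $3v$.
\end{proposition}

\begin{proof} The grading is by $G/G_0$. The automorphism $\mathrm{id}\times\phi^{-1}$ of $E\times E$ preserves $G_0$. It carries $H$ to the diagonal and $\omega\oplus\omega$ to $\omega\oplus(-\omega)$. The bimodules over the diagonal in $\vect_{E\times E}^{\omega\oplus(-\omega)}$ form the category $\Z(\vect_E^\omega)$, with the double coset of $(y,1)$ corresponding to the class of $y$ \cite{Os}. So the neutral component is $\B_0$.

Every double coset outside $G_0$ contains an element $g=(1,y)\epsilon$ with $y\in PN$. We have $gHg^{-1}=\{(\phi(e),yey^{-1}):e\in E\}$. Such a pair lies in $H$ if and only if $yey^{-1}=\kappa^2e\kappa^{-2}$. Hence
$$H\cap gHg^{-1}\cong C_E(z),\qquad z=y^{-1}\kappa^2.$$
Since $C_N(\kappa^2)=1$, we may conjugate $z$ into $P\kappa^2$. By the Schur--Zassenhaus theorem, we may further assume that its $r'$-part is $\kappa^2$. Then
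$$\langle\kappa\rangle\subseteq C_E(z)\subseteq C_E(\kappa)=C_P(\kappa)\times\langle\kappa\rangle.$$
So $C_E(z)$ has the cyclic normal subgroup $\langle\kappa\rangle$ of $r$-power index, and all its projective degrees are powers of $r$. The dimensions in $\B_1$ are therefore of the form $|N|\,r^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{palfy-fails}] Let $w$ be a prime not dividing $|G|$. Let $\mathcal T=\mathcal T_0\oplus\mathcal T_1$ be a Tambara--Yamagami category on $\mathbb Z_w\times\mathbb Z_w$ \cite{TY}. Thus $\mathcal T_0$ is pointed, and $\mathcal T_1$ has one simple object, of dimension $w$. Put
$$\C=(\B_0\boxtimes\mathcal T_0)\oplus(\B_1\boxtimes\mathcal T_1).$$
This is a fusion subcategory of $\B\boxtimes\mathcal T$, so it is integral and solvable \cite[Proposition 4.5]{ENO2}. The dimensions in the first summand are prime to $w$, and none is divisible by $3v$, by Proposition \ref{even}. Those in the second summand are divisible by $w$ and prime to $3v$, by Proposition \ref{odd}. Hence $3$, $v$ and $w$ are pairwise non-adjacent vertices of $\Delta(\C)$.
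\end{proof}

\section{Applications}\label{s-appl}

Braided categories whose simple objects have prime power dimension were studied in \cite[Theorem 1.3]{NP}. Our first application is the analogue, with no braiding, of the result for groups in \cite[Corollary 1]{MSW}.

\begin{proposition} Let $\C$ be an integral weakly group-theoretical fusion category whose simple objects have prime power dimension. Then $|\rho(\C)|\leq3$. If equality holds, then $\C_{ad}$ is equivalent to $\Rep\mathbb A_5$ or $\Rep\SL_2(8)$, and every simple object is the product of an object of $\C_{ad}$ and an invertible object.
\end{proposition}

\begin{proof} The graph has no edges, so Theorem \ref{components} gives the bound. In the case of equality, $2^n-1$ and $2^n+1$ are prime powers, with $n\geq2$. One of them is a power of $3$, which forces $n=2$ or $n=3$.
\end{proof}

The second application is a bound of the kind proposed by Huppert for groups. Let $\sigma(\C)$ be the largest number of distinct primes dividing the dimension of one simple object, and put $\sigma(H)=\sigma(\Rep H)$.

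\begin{proposition}\label{rhosigma} If $\C$ is an integral weakly group-theoretical fusion category, then $|\rho(\C)|\leq10\,\sigma(\C)$.
\end{proposition}

\begin{proof} We use the notation of Section \ref{s-vertices}. Casolo and Dolfi \cite{CD} proved that $|\rho(H)|\leq7\sigma(H)$ for every finite group, and here $\sigma(H)\leq\sigma(\C)$. Lemma \ref{R} gives $|R|\leq\sigma(\C)$. Choose a simple object $X$ at random, with probability $(\FPdim X)^2/\FPdim\C$. By \eqref{half}, each $p\in Q$ divides $\FPdim X$ with probability at least $1/2$. Hence $|Q|\leq2\sigma(\C)$.
\end{proof}

\end{document}
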